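\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}
\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\III}{I\hspace{-0.1cm}I\hspace{-0.1cm}I}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[The dual and mixed Weyl problems]{The dual and mixed Weyl problems for unbounded convex domains in $\HH^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be a smooth complete conformal metric on an open subset $U$ of $\CP^1$. We look for a convex domain in $\HH^3$ whose full boundary is identified with $\CP^1$, conformally at infinity, so that $h$ is the induced metric on some components of $U$ and the third fundamental form on the others.

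We prove that the classical necessary conditions are sufficient whenever, on the components of the second kind, the inverse conformal factor of $h$ is Lipschitz. This holds in particular if the curvature there is bounded below. The set $U$ is arbitrary. We also show that the statement becomes false if Lipschitz is replaced by H\"older, so that the dual Weyl problem has a negative answer in full generality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The classical Weyl problem and its dual}

A \emph{strictly convex domain} will be a closed convex subset of $\HH^3$ with non-empty interior, whose boundary is smooth and has positive definite second fundamental form. Its boundary carries two natural metrics: the induced metric $I$ and the third fundamental form $\III$. For compact domains, either one can be prescribed.

\begin{theorem}\label{tm:classical}
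Let $g$ be a smooth metric on the sphere, of curvature $K$.
\begin{enumerate}
\item (Alexandrov, Pogorelov \cite{alex,Po}.) It is the induced metric on the boundary of a compact strictly convex domain if and only if $K>-1$.
\item (Schlenker \cite{these}.) It is the third fundamental form of the boundary of such a domain if and only if $K<1$ and all closed geodesics of $g$ have length greater than $2\pi$.
\end{enumerate}
In both cases the parameterized boundary is unique up to isometries of $\HH^3$.
\end{theorem}

The second statement is the smooth counterpart of the theorem of Hodgson and Rivin on compact polyhedra \cite{HR}.

\subsection{Boundary data on unbounded convex domains}

For an unbounded domain $\Omega$, Schlenker \cite{survey,weyl} proposed to prescribe, in addition, a conformal structure on the full boundary $\partial_0\Omega=\partial\Omega\cup\partial_\infty\Omega$. We allow $I$ and $\III$ to be prescribed on different components.

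\begin{definition}
A \emph{boundary data} is a triple $(U^+,U^-,h)$, where $U^+$ and $U^-$ are disjoint open subsets of $\CP^1$ and $h$ is a smooth complete conformal metric on $U=U^+\cup U^-$. It is \emph{realized} by a strictly convex domain $\Omega$ if there is a homeomorphism $X:\CP^1\to\partial_0\Omega$ such that:
\begin{itemize}
\item $X$ restricts to a diffeomorphism from $U$ to $\partial\Omega$,
\item $X^*I=h$ on $U^+$ and $X^*\III=h$ on $U^-$,
\item $X$ is conformal on the interior of $\Lambda=\CP^1\setminus U$.
\end{itemize}
It is \emph{admissible} if $h$ has curvature $K>-1$ on $U^+$, while on $U^-$ it has curvature $K<1$ and no geodesic loop of length at most $2\pi$.
\end{definition}

Fix a round metric $c$ of curvature $1$ on $\CP^1$, and write $h=\rho^{-2}c$. Let $\rho^-:\CP^1\to[0,\infty)$ be equal to $\rho$ on $U^-$ and to $0$ elsewhere.

\begin{theorem}\label{tm:main}
Every boundary data which is realized is admissible. Conversely, every admissible boundary data for which $\rho^-$ is Lipschitz is realized.
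\end{theorem}

Nothing is assumed on the topology of $U$, on its boundary, or on derivatives of the curvature. The Lipschitz condition follows from an intrinsic one.

\begin{corollary}\label{cr:main}
A boundary data whose curvature is bounded below on $U^-$ is realized if and only if it is admissible.
\end{corollary}

For example, take any Jordan curve, with complementary disks $U^+$ and $U^-$. Any complete conformal metric of curvature $K>-1$ on $U^+$ can be prescribed as $I$, together with any complete conformal metric of bounded non-positive curvature on $U^-$ as $\III$. The curve need not be a quasicircle.

\subsection{The dual question in full generality}

The case $U^+=\emptyset$ is the dual Weyl problem, posed in \cite{survey} and left open in \cite[\S1.3]{weyl}. One might expect admissibility alone to be sufficient, as it is in Theorem \ref{tm:classical}. It is not, and the Lipschitz hypothesis is optimal on the H\"older scale.

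\begin{theorem}\label{tm:counter}
There is an admissible boundary data, with $U^+=\emptyset$ and $U^-$ a round disk, which is not realized, although $\rho^-$ is $\alpha$-H\"older for every $\alpha<1$.
\end{theorem}

The example is rotationally symmetric, has $K\leq 1/2$, and has no geodesic loop shorter than $20\pi$.

\subsection{Related results and motivations}

\subsubsection*{Unbounded domains}
The main theorem of \cite{weyl} is the case of Theorem \ref{tm:main} where $U^-=\emptyset$, $U^+$ is a union of uniform quasidisks, and $K$ is pinched in $(-1,0)$ with bounded derivatives. Bonsante, Danciger, Maloni and Schlenker \cite{BDMS} had treated metrics of constant curvature on the two sides of a quasicircle, for $I$ and also for $\III$.

Luo and Wu \cite{LW} and Zhao \cite{zhao} prescribe $I$ on a connected boundary, and require the ideal boundary to be of circle type. Luo, Luo and Rao \cite{LLR} prove rigidity results for unbounded convex sets. We know of no earlier existence result for $\III$, or for mixed data, on a general open set $U$.

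\subsubsection*{Hyperbolic manifolds}
In convex co-compact manifolds with incompressible boundary, Chen and Schlenker \cite{CS} prescribe $I$, $\III$ or the conformal structure at infinity on each boundary component. Theorem \ref{tm:main} gives existence for such mixed data with no group action. See \cite{equiv,DS} for recent progress in the equivariant setting.

\subsection{Questions not considered here}

We only address existence. We also leave aside non-smooth data, such as pleated surfaces and polyhedra. As in \cite{weyl}, conformality is required only on the interior of $\Lambda$.

\subsection{Outline of the proofs and content of the paper}

Section \ref{sc:background} fixes notation. Section \ref{sc:approx} approximates an admissible data by conformally compact ones, and then truncates those to metrics on the sphere. The idea of truncating the conformal factor and following the Gauss maps comes from \cite{weyl}. Here it has to be done without creating short closed geodesics. Section \ref{sc:bounds} bounds the principal curvatures on compact sets. Section \ref{sc:mixed} realizes the conformally compact data, using a fixed point argument to match a solution for $I$ with a solution for $\III$.

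The main difficulty is the last limit. Principal curvatures are not uniformly bounded, so the Gauss maps need not be uniformly quasiconformal. Moreover the parameterization is not conformal on $U^-$ for the induced metric. The key fact, proved in Section \ref{sc:fat}, is that the Gauss map sends balls for $\III$ to sets which are ``fat'' at all scales. We can then use length--area arguments in the manner of Schramm's transboundary extremal length \cite{schramm}, a tool used for the Weyl problem in \cite{LW}. Section \ref{sc:proofs} concludes.

\section{Background}\label{sc:background}

\subsection{Conformal metrics on surfaces}

We write $\Delta=\operatorname{div}\nabla$. If $h$ has curvature $K$ and $m>0$ is smooth, then $m^{-2}h$ has curvature
\begin{equation}\label{eq:conf}
m^2K+m\Delta_hm-|\nabla m|_h^2 .
\end{equation}

A complete surface with $K\leq\kappa$, $\kappa>0$, and injectivity radius at least $\pi/\sqrt\kappa$ is a $\mathrm{CAT}(\kappa)$ space. In particular each component of $(U^-,h)$ is $\mathrm{CAT}(1)$ when the data is admissible. Reshetnyak's majorization theorem (see \cite{AKP}) and the spherical isoperimetric inequality give the following.

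\begin{lemma}\label{lm:span}
In a $\mathrm{CAT}(\kappa)$ surface, a closed curve of length $\ell<2\pi/\sqrt\kappa$ bounds a singular disk whose image has diameter at most $\ell/2$ and area at most
$\frac{2\pi}{\kappa}\bigl(1-\sqrt{1-\kappa\ell^2/4\pi^2}\bigr)$.
\end{lemma}

We also use Klingenberg's lemma: on a closed surface with $K\leq\kappa$, the injectivity radius is either at least $\pi/\sqrt\kappa$, or half the length of a simple closed geodesic.

\subsection{The Gauss map}

We view $\HH^3$ as the hyperboloid in $\R^{3,1}$. On the boundary of a strictly convex domain $\Omega$, let $X$ be the position, $N$ the outer unit normal and $B$ the shape operator, so that $dN=dX\circ B$ and $\III=\langle dN,dN\rangle$. The curvatures and area forms satisfy
\begin{equation}\label{eq:gauss}
K_I=\det B-1,\qquad K_{\III}=1-\frac1{\det B},\qquad dA_I=(1-K_{\III})\,dA_{\III},\qquad K_I\,dA_I=K_{\III}\,dA_{\III}.
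\end{equation}
The Gauss map $G$ sends $X$ to the ideal point $[X+N]$. Extended by the identity on $\partial_\infty\Omega$, it is a homeomorphism from $\partial_0\Omega$ to $\partial_\infty\HH^3$. Its dilatation is that of $\mathrm{Id}+B$ with respect to $I$, and that of $\mathrm{Id}+B^{-1}$ with respect to $\III$.

Choose $o\in\Omega$. Euclidean notions in $\overline{\HH^3}$ will refer to the Poincar\'e ball centered at $o$, unless the Klein model is mentioned. Set
\[
W=-\langle X,o\rangle=\cosh d(o,X),\qquad \sigma=\frac{-1}{\langle X+N,o\rangle},
\]
and $\sigma=0$ on $\partial_\infty\Omega$. By convexity $0\leq-\langle N,o\rangle\leq W$, so $1/2W\leq\sigma\leq1/W$. Thus $\sigma$ is comparable to $1-|X|$.

If $Y$ is a unit vector at $X$ with $\langle Y,o\rangle\leq0$, then the ideal point $[X+Y]$ is within Euclidean distance $C/W$ of $X$. In particular
\begin{equation}\label{eq:XG}
|X-G(X)|\leq C\sigma .
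\end{equation}

\begin{lemma}\label{lm:gauss}
The map $G^{-1}$ is $2$-Lipschitz for the Euclidean metric, and $\sigma\circ G^{-1}$ is $1$-Lipschitz. For $p\in\partial\Omega$ and $0<a\leq1$, the image under $G$ of the ball of center $p$ and radius $a$, for $I$ or for $\III$, contains the spherical disk of center $G(p)$ and radius $a\sigma(p)/2$.
\end{lemma}

\begin{proof}
For the null vector $E=X+N$ we have
\[
|dG|^2/\sigma^2=\langle dE,dE\rangle=I+2\II+\III .
\]
So $I$ and $\III$ are both at most $|dG|^2/\sigma^2$. Since the Euclidean metric is $(1+W)^{-2}I$, the first claim follows. The projection of $o$ on the tangent plane has norm at most $W\leq1/\sigma$, whence $|d\sigma|=\sigma^2|\langle dE,o\rangle|\leq|dG|$. On the disk in the statement we therefore have $\sigma\geq\sigma(p)/2$, and its radii have length at most $a$ for $I$ and for $\III$.
\end{proof}

\subsection{Support functions}\label{ssc:support}

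In the Klein model centered at $o$, let $H=\cos\theta$ be the Euclidean support function of $\overline\Omega$. The function $\theta:S^2\to[0,\pi/2]$ is the infimum of the functions $n\mapsto\arccos(x\cdot n)$, $x\in\overline\Omega$, so it is $1$-Lipschitz. The Euclidean normal $n:\partial\Omega\to S^2$ is an injective local diffeomorphism, and $N=(\cos\theta\,o+n)/\sin\theta$. Hence
\begin{equation}\label{eq:III}
\III=\frac{|dn|^2-d\theta^2}{\sin^2\theta}.
\end{equation}
If $\III$ is complete on a component of $\partial\Omega$, it follows that $n$ maps this component onto a whole component of $\{\theta>0\}$.

Finally, the boundary point $x$ with normal $n$ satisfies $|x|^2=H^2+|\nabla H|^2$, and \eqref{eq:gauss} takes the form
\begin{equation}\label{eq:MA}
\det(\nabla^2H+H\,\mathrm{Id})=(1-K_{\III})\Bigl(\frac{1-|x|^2}{1-H^2}\Bigr)^2 .
\end{equation}

\section{Approximation by metrics on the sphere}\label{sc:approx}

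\subsection{Bounds on conformal factors}

\begin{lemma}\label{lm:koebe}
If the data is admissible and $K$ is bounded below on $U^-$, then $\rho^-$ is Lipschitz.
\end{lemma}

\begin{proof}
We may assume $U^-\neq\CP^1$. On $U^-$, the curvature is bounded and the injectivity radius is at least $\pi$. So each $p\in U^-$ is the center of an injective conformal chart $f$, from the unit disk into $B_h(p,1)$, such that $f^*h=\lambda^2|dz|^2$ with $\log\lambda$ uniformly bounded in $C^1$. We have $\rho\circ f=f^\#/\lambda$, where $f^\#=2|f'|/(1+|f|^2)$.

Suppose that $B_h(p,1)$ has spherical area less than $2\pi$. Then $f$ omits two antipodal points, which we rotate to $0$ and $\infty$. By the Bieberbach and Koebe theorems, $|f''/f'|$ and $|f'/f|$ are at most $4$ at the origin, so $|\nabla\log f^\#|(0)\leq12$. This bounds $|\nabla\rho|_c=|\nabla\log\rho|_h$ at $p$.

Among the remaining points $p$, no three are at mutual distance greater than $2$. By completeness they lie in a compact subset of $U^-$. So $|\nabla\rho|_c\leq L$ on $U^-$ for some $L$. Completeness then forces $\rho\leq L\,d_c(\cdot,\partial U^-)$, since otherwise a shortest spherical segment to $\partial U^-$ would have finite $h$-length.
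\end{proof}

\subsection{Conformally compact approximations}\label{ssc:cc}

From now on, until the end of Section \ref{ssc:existence}, we fix an admissible data with $\rho^-$ Lipschitz. We assume that $U$ is neither empty nor equal to $\CP^1$. Those two cases are covered by $\Omega=\HH^3$ and by Theorem \ref{tm:classical}. Constants $C$ may depend on the data.

There is a smooth proper function $u:U\to[0,\infty)$ such that
\[
|\nabla u|_h\leq C,\qquad \Delta_hu\leq C\ \text{ on }U^+,\qquad \Delta_hu\geq-C\ \text{ on }U^- .
\]
On $U^-$ take $u=\log(\max\rho^-/\rho)$, for which $\Delta_hu=\rho^2-K>-1$. On $U^+$, use the fact that a complete manifold with Ricci curvature bounded below has a smooth exhaustion function with bounded gradient and Laplacian \cite[Ch.~I, \S4]{SY}. We rescale this function on each component, and add constants tending to infinity.

Given $\epsilon\in(0,1/10)$, let $\eta\in(0,\epsilon)$ be small enough in terms of $\epsilon$, and let $\delta\in(0,\epsilon)$ be a regular value of $e^{-\eta u}$. Set
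\[
m=\frac{e^{-\eta u}-\delta}{1+\epsilon},\qquad r=\rho m,\qquad V^\pm=U^\pm\cap\{m>0\},\qquad V=V^+\cup V^- .
\]
Each $V^\pm$ has smooth boundary and compact closure in $U^\pm$. The metric
\[
h_\epsilon=m^{-2}h=r^{-2}c
\]
is complete and conformally compact on $V$. As $\epsilon\to0$, it converges smoothly to $h$ on compact subsets of $U$.

We have $|\nabla m|_h\leq C\eta$. Therefore:
\begin{itemize}
\item $\log m$ is $C\eta$-Lipschitz for $h_\epsilon$;
\item $0<|\nabla r|_c\leq C\eta$ on $\partial V$;
\item the function equal to $r$ on $V^-$ and to $0$ elsewhere is $L$-Lipschitz, with $L\geq1$ independent of $\epsilon$.
\end{itemize}
With $\kappa=(1+\epsilon)^{-2}$, equation \eqref{eq:conf} also gives
\begin{equation}\label{eq:curv}
K_{h_\epsilon}\geq-\kappa-C\eta\ \text{ on }V^+,\qquad K_{h_\epsilon}\leq\kappa+C\eta\ \text{ on }V^- .
\end{equation}

\subsection{Truncation}

Fix $\epsilon$. For $s\in\{+,-\}$ and $k<1$, let $\mathcal F^s_k$ be the set of quasiconformal homeomorphisms of $\CP^1$ which fix $0,1,\infty$, are conformal on $U^s$, and have Beltrami coefficient bounded by $k$. This set is compact for uniform convergence, which implies smooth convergence near $\overline{V^s}$.

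For $f\in\mathcal F^s_k$, let $r_f=(r\,|df|)\circ f^{-1}$ on $f(U^s)$, so that $f_*h_\epsilon=r_f^{-2}c$ on $f(V^s)$. Choose a smooth non-decreasing function $\chi$, with $\chi=1$ on $(-\infty,1/2]$ and $\chi(t)=t$ for $t\geq2$. For $\tau>0$, define a smooth metric on $\CP^1$ by
\[
g^s(f,\tau)=\bigl(\tau\chi(r_f/\tau)\bigr)^{-2}c\ \text{ on }f(V^s),\qquad g^s(f,\tau)=\tau^{-2}c\ \text{ elsewhere}.
\]

\begin{lemma}\label{lm:trunc}
For all $k<1$ and $l\geq0$ there is $\tau(k,l)>0$ such that, for $\tau\leq\tau(k,l)$ and $f\in\mathcal F^s_k$, the metric $g=g^s(f,\tau)$ has the following properties.
\begin{enumerate}
\item If $s=+$, then $K_g\geq-(1+\epsilon/2)^{-2}$.
\item If $s=-$, then $K_g\leq(1+\epsilon/2)^{-2}$ and the injectivity radius of $g$ is at least $\pi(1+\epsilon/2)$.
\item The inverse of the injectivity radius and the derivatives of $K_g$ of each order $i\leq l$ are bounded by constants depending on $\epsilon$ and $i$, but not on $k$ or $l$.
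\end{enumerate}
\end{lemma}

\begin{proof}
Where $r_f\geq2\tau$, the metric $g$ is isometric to $h_\epsilon$. The latter has bounded geometry, being conformally compact.

Near a point of $f(\overline{V^s})$ where $r_f\leq20\tau$, rescale the sphere by $1/\tau$. Since $|\nabla r_f|_c\leq C\eta$ on $f(\partial V^s)$, the function $r_f/\tau$ is close, to any given order, to an affine function of slope at most $C\eta$. This is uniform over $\mathcal F^s_k$ as $\tau\to0$. So $g$ has bounded geometry there, and $|K_g|\leq C\eta$ by \eqref{eq:conf}. Together with \eqref{eq:curv}, this proves everything except the bound on the injectivity radius in (2).

Let $s=-$ and $p\in\CP^1$. We claim that there is a complete $\mathrm{CAT}(\kappa)$ metric $g_0$ such that
\[
e^{-C\eta}g_0\leq g\leq e^{C\eta}g_0\qquad\text{on }B_{g_0}(p,4).
\]
If $p\in f(V^-)$ and $r_f(p)\geq10\tau$, take the image under $f$ of $m(f^{-1}(p))^{-2}h$. It is $\mathrm{CAT}(\kappa)$ because $m\leq(1+\epsilon)^{-1}$. The comparison holds because $\log m$ is $C\eta$-Lipschitz for $h_\epsilon$, and because $r_f$ cannot drop to $2\tau$ within $g$-distance $5$ of $p$. Otherwise, take the constant multiple of $c$ which agrees with $g$ at $p$.

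Suppose that a simple closed geodesic of $g$ passes through $p$ and has length at most $2\pi(1+\epsilon/2)$. Apply Lemma \ref{lm:span} to $g_0$. The singular disk obtained lies in $B_{g_0}(p,4)$, and it covers one of the two Jordan domains bounded by the geodesic. For $\eta$ small, this domain has $g_0$-area at most $2\pi(1-\beta)/\kappa$, where $\beta>0$ depends only on $\epsilon$. Its total curvature for $g$ is thus at most $2\pi(1-\beta)(1+C\eta)<2\pi$. This contradicts the Gauss--Bonnet theorem, and Klingenberg's lemma finishes the proof.
\end{proof}

\section{Bounds on principal curvatures}\label{sc:bounds}

\subsection{Local compactness}

\begin{lemma}\label{lm:compact}
Let $(S,h)$ be a complete connected surface, exhausted by connected open subsets $S_j$. Let $X_j:S_j\to\partial\Omega_j$ be embeddings into the boundaries of strictly convex domains. Assume one of the following.
\begin{itemize}
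\item[$(+)$] $K>-1$, and $X_j^*I\to h$ smoothly on compact sets.
\item[$(-)$] $K<1$, $h$ has no geodesic loop of length at most $2\pi$, $X_j^*\III\to h$ smoothly on compact sets, and $\III$ is complete on the component of $\partial\Omega_j$ containing $X_j(S_j)$.
\end{itemize}
Then, after composing with isometries, a subsequence of $(X_j)$ converges smoothly on compact sets to an injective immersion with positive definite second fundamental form.
\end{lemma}

\begin{proof}
To get convergence, it is enough to bound $B$, $B^{-1}$ and their derivatives on compact sets, and to integrate the structure equations.

In case $(+)$ we use Labourie's theorem \cite[Th\'eor\`eme D]{L1}. It states that immersions of a disk in $\HH^3$ subconverge smoothly, up to isometries, if their induced metrics converge smoothly to a metric with $K>-1$ and their total mean curvature is bounded. The last condition holds on bounded parts of boundaries of convex sets, by the tube formula; see the proof of \cite[Lemma 4.1]{weyl}.

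We turn to case $(-)$. As in \cite{HR,these}, the point is that a degeneration would produce a closed geodesic of length $2\pi$.

\medskip
\emph{Step 1: if $X_j(Q)$ has unbounded diameter for some compact connected $Q\subset S$, then a line appears.}
Extract so that the diameter tends to infinity. By \eqref{eq:gauss}, the area of $X_j(Q')$ is bounded for each compact $Q'\subset S$. The number of disjoint unit balls centered on $X_j(Q)$ tends to infinity. We can therefore choose $q_j\in Q$ such that, for every compact $Q'$,
\begin{equation}\label{eq:thin}
\operatorname{area}\bigl(X_j(Q')\cap B(X_j(q_j),1)\bigr)\to0 .
\end{equation}

Move $X_j(q_j)$ to the center $o$ of the Klein model. After extraction, $\overline{\Omega_j}$ converges to a compact convex set $A$, which contains $o$ and reaches the unit sphere. Also $\theta_j\to\theta_A$ uniformly, and $n_j(q_j)\to n_0$ with $\theta_A(n_0)=\pi/2$. Let $Z$ be the component of $\{\theta_A>0\}$ containing $n_0$. By Section \ref{ssc:support} and the completeness of $h$, each compact subset of $Z$ lies, for large $j$, in $n_j(Q')$ for a fixed compact $Q'\subset S$.

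Consider the intrinsic ball in $\partial\Omega_j$ of center $o$ and small fixed radius. Its normals lie in the component of $\{\theta_A\geq\pi/4\}$ containing $n_0$, which is a compact subset of $Z$. If $A$ had dimension at least two, the area of this ball would be bounded below, by Alexandrov's convergence theorem for convex surfaces \cite{alex}. This is excluded by \eqref{eq:thin}. So $A$ is a segment through $o$.

\medskip
\emph{Step 2: this is impossible.}
Let $\Gamma$ be the great circle orthogonal to $A$. It lies in $Z$, and $\theta_A=\pi/2$ on it. By \eqref{eq:III}, the curves $\Gamma_j=n_j^{-1}(\Gamma)$ stay in a compact subset of $S$ and have length at most $2\pi+o(1)$. They subconverge to a curve which is not a closed geodesic of length $2\pi$. Hence, for large $j$, we can make $\Gamma_j$ shorter than $2\pi$ by modifying it, if necessary, in an arbitrarily small fixed ball.

By Lemma \ref{lm:span}, $\Gamma_j$ then bounds a singular disk in a fixed compact subset of $S$, whose image has area at most $2\pi$ plus an arbitrarily small error. This image contains the preimage $\Delta_j$ under $n_j$ of one of the hemispheres bounded by $\Gamma$. Since $K<1$, we get
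\begin{equation}\label{eq:less}
\limsup_j\int_{\Delta_j}K_{\III}\,dA_{\III}<2\pi .
\end{equation}

Now let $P$ be a hyperbolic plane orthogonal to $A$ at an interior point. The convex curve $\partial\Omega_j\cap P$ shrinks to a point, and the support planes along it become orthogonal to $P$. So its total geodesic curvature in $\partial\Omega_j$ tends to $0$. Its normals wind once around $\Gamma$, and converge uniformly to $\Gamma$. By \eqref{eq:III}, it therefore bounds a disk $\Delta_j'$ which differs from $\Delta_j$ only within distance $o(1)$ of $\Gamma_j$, hence by a set of $\III$-area $o(1)$. The Gauss--Bonnet theorem for $I$ and \eqref{eq:gauss} give $\int_{\Delta'_j}K_{\III}\,dA_{\III}\to2\pi$. This contradicts \eqref{eq:less}.

\medskip
\emph{Step 3: higher estimates.}
Fix $q\in S$ and take $o=X_j(q)$. On a fixed neighborhood of $q$, we now know that $|x|$ stays away from $1$ in the Klein model. By \eqref{eq:III}, $n_j$ is uniformly bi-Lipschitz there, and the right-hand side of \eqref{eq:MA} lies between two positive constants.

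In an affine chart, \eqref{eq:MA} is a standard Monge--Amp\`ere equation in dimension two. The Alexandrov--Heinz strict convexity estimate and Caffarelli's estimates apply (see \cite{figalli}). They bound $H$ in $C^{1,\alpha}$. The right-hand side is then bounded in $C^\alpha$, so $H$ is bounded in $C^{2,\alpha}$. Higher bounds follow from Schauder estimates, since $n_j$ is an isometry from the smoothly bounded metric $X_j^*\III$ to the metric \eqref{eq:III}.

\medskip
In both cases it remains to see that the limit $X$ is injective. It takes values in the boundary of a Hausdorff limit of the $\Omega_j$. At $X(p)$, this convex set has a single supporting half-space, with outer normal $N(p)$. So $X(p)=X(q)$ implies $G(X(p))=G(X(q))$. But $G\circ X$ is a local diffeomorphism and a limit of injective maps, so it is injective.
\end{proof}

\subsection{Flat limits}

\begin{corollary}\label{cr:flat}
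If $(S,h)$ is the Euclidean plane, then the limit in Lemma \ref{lm:compact} has $B=\mathrm{Id}$.
\end{corollary}

\begin{proof}
The tensor $B$ in case $(+)$, or $B^{-1}$ in case $(-)$, satisfies the Codazzi equation for $h$ and has determinant $1$. It is thus the Hessian of an entire convex function, and it is constant by J\"orgens' theorem \cite{jorgens}. If $B\neq\mathrm{Id}$, the immersion is the universal cover of a tube around a geodesic, which is not injective.
\end{proof}

\section{Realization of the approximating data}\label{sc:mixed}

\begin{proposition}\label{pr:mixed}
For each $\epsilon$, the data $(V^+,V^-,h_\epsilon)$ is realized by a map $X$ such that $G\circ X$ is quasiconformal on $\CP^1$.
\end{proposition}

\begin{proof}
If one of the sets $V^s$ is empty, we ignore the objects carrying that sign below.

By Lemma \ref{lm:trunc} and Theorem \ref{tm:classical}, the metric $g^s(f,\tau)$ is realized by a diffeomorphism $Y^s$ from $\CP^1$ to the boundary of a compact strictly convex domain. It is the induced metric if $s=+$, and the third fundamental form if $s=-$. The map $Y^s$ is unique if we require $G\circ Y^s$ to preserve orientation and to fix $0,1,\infty$.

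\medskip
\emph{Step 1: an invariant bound on the dilatation.}
There is $k<1$ such that, for all small $\tau$, both signs $s$ and all $f\in\mathcal F_k^s$, the Beltrami coefficient of $G\circ Y^s$ is bounded by $k$.

Otherwise, we could find $k_j\to1$, $\tau_j\leq\tau(k_j,j)$, $f_j\in\mathcal F^s_{k_j}$, and points $p_j$ at which this coefficient has modulus greater than $k_j$. By Lemma \ref{lm:trunc}, the metrics $g^s(f_j,\tau_j)$ pointed at $p_j$ subconverge smoothly to a complete surface satisfying the hypotheses of Lemma \ref{lm:compact}. That lemma bounds $B$ and $B^{-1}$ at $p_j$, a contradiction.

\medskip
\emph{Step 2: a fixed point.}
Let $\mathcal B=\{\mu\in L^2(V):|\mu|\leq k\}$. Given $\mu\in\mathcal B$, let $f^s\in\mathcal F_k^s$ have Beltrami coefficient $\mu$ on $V^{-s}$ and $0$ elsewhere \cite{AB}. With $Y^s$ realizing $g^s(f^s,\tau)$, set
\[
X^s=Y^s\circ f^s,\qquad G^s=G\circ X^s .
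\]
Define $\Phi(\mu)$ to be the Beltrami coefficient of $G^+$ on $V^+$, and that of $G^-$ on $V^-$. Since $f^s$ is conformal on $V^s$, Step 1 shows that $\Phi(\mu)\in\mathcal B$.

The map $\mu\mapsto f^s$ is continuous, with values in the compact set $\mathcal F^s_k$. By Lemma \ref{lm:compact} and the uniqueness in Theorem \ref{tm:classical}, $Y^s$ depends continuously on $f^s$ in the smooth topology. So $\Phi$ is continuous with relatively compact image. Schauder's theorem gives a fixed point $\mu_\tau$. We use the index $\tau$ for the corresponding objects.

\medskip
\emph{Step 3: the limit $\tau\to0$.}
The maps $f^s_\tau$ and $G^s_\tau$ are normalized and uniformly quasiconformal, so we may assume that they converge uniformly to homeomorphisms. On each component of $V^s$, Lemma \ref{lm:compact} gives smooth convergence of $X^s_\tau$ after composing with isometries. These isometries converge, because $G^s_\tau$ does. So $X^s_\tau$ itself converges smoothly on compact subsets of $V^s$, and $\mu_\tau$ converges pointwise on $V$ to some $\mu_0$.

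Off $f^s_\tau(\overline{V^s})$, the metric is $\tau^{-2}c$. By Corollary \ref{cr:flat}, the Beltrami coefficient of $G\circ Y^s_\tau$ at $f_\tau^s(x)$ tends to $0$ for each $x\notin\overline{V^s}$. Hence the Beltrami coefficients of both $G^+_\tau$ and $G^-_\tau$ converge almost everywhere to $\mu_0$ on $V$, and to $0$ off $V$. The two maps therefore have the same limit $\widehat G$, which is quasiconformal, and conformal off $\overline V$.

Define $\sigma_\tau$ using a convergent sequence of base points in the domains bounded by the $X^s_\tau$. If $x\notin V^s$, the unit ball of $g^s(f^s_\tau,\tau)$ centered at $f^s_\tau(x)$ has spherical radius $O(\tau)$. Lemma \ref{lm:gauss} then shows that $\sigma_\tau(X_\tau^s(x))\to0$. The functions $\sigma_\tau\circ X^s_\tau$ are equicontinuous, by the same lemma. So by \eqref{eq:XG}, $X^s_\tau$ converges uniformly to a map $X^s_0$ which equals $\widehat G$ off $V^s$.

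The image of $X_0^s$ is $\partial_0\Omega^s$, where $\Omega^s$ is the limit of the convex domains. Two points of $V^s$ with the same image have the same normal, hence the same image under $\widehat G$. So $X_0^s$ is a homeomorphism onto $\partial_0\Omega^s$, and $\partial_\infty\Omega^s=\widehat G(\CP^1\setminus V^s)$.

\medskip
\emph{Step 4: gluing.}
Any support plane of $\Omega^+$ at a point of $\partial\Omega^+$ bounds an open disk at infinity contained in $\widehat G(V^+)$. Since $\overline{V^+}$ and $\overline{V^-}$ are disjoint, the closure of this disk lies in the interior of $\partial_\infty\Omega^-$. Thus $\partial\Omega^+$ lies in the interior of $\Omega^-$, and symmetrically.

It follows that $\Omega=\Omega^+\cap\Omega^-$ is a strictly convex domain with $\partial\Omega=\partial\Omega^+\sqcup\partial\Omega^-$ and $\partial_\infty\Omega=\widehat G(\CP^1\setminus V)$. The map equal to $X^s_0$ on $V^s$ and to $\widehat G$ elsewhere realizes the data, and $G\circ X=\widehat G$.
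\end{proof}

\section{Length--area estimates}\label{sc:fat}

\subsection{Geodesics of the third fundamental form}

A short geodesic for $\III$ can be arbitrarily long for $I$. The next lemma shows that it is nevertheless small in the Poincar\'e ball, unless it passes close to $o$. No curvature bound is needed.

\begin{lemma}\label{lm:fat}
There is a universal constant $C_0$ with the following property. If $\Omega$ is a strictly convex domain, $o\in\Omega$, and $\gamma\subset\partial\Omega$ is a geodesic segment for $\III$ of length at most $1$, then the Euclidean diameter of $\gamma$ is at most $C_0\max_\gamma\sigma$.
\end{lemma}

\begin{proof}
Let $M=\min_\gamma W$. We must bound the diameter by $C/M$, and we may assume $M\geq2$.

Parameterize $\gamma$ at unit speed for $\III$ by a subinterval of $[-1/2,1/2]$. Let $T=N'$, and complete $(X,N,T)$ to an orthonormal frame of $\R^{3,1}$ by a vector $\nu$. The geodesic equation gives
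\[
T'=-N+bX,\qquad X'=bT+b_1\nu,\qquad \nu'=b_1X,
\]
for some function $b_1$, where $b=\II(\gamma',\gamma')>0$. Consider the unit spacelike vectors
\[
Z_\pm=\cos(t\pm\pi/4)\,T+\sin(t\pm\pi/4)\,N .
\]
They satisfy $Z_\pm'=b\cos(t\pm\pi/4)X$. Put $z_\pm=-\langle Z_\pm,o\rangle$ and $\psi=-\langle\nu,o\rangle$. Since $\cos(t\pm\pi/4)\geq1/4$, and since $(X,Z_+,Z_-,\nu)$ is orthonormal,
\[
z_\pm'\geq bW/4>0,\qquad W^2=1+z_+^2+z_-^2+\psi^2 .
\]
So $\gamma$ is covered by five arcs: the four on which $z_\pm\geq M/2$ or $z_\pm\leq-M/2$, and the arc $J$ on which $|z_+|$ and $|z_-|$ are both at most $M/2$.

Suppose that $z_+(t_1)\geq M/2$. For $t\geq t_1$, the vector $Z_+(t)-Z_+(t_1)$ is a positive combination of points of $\HH^3$. As $X(t)$ is orthogonal to $Z_+(t)$, we obtain $\langle X(t),Z_+(t_1)\rangle\geq0$. On the other hand $\langle o,Z_+(t_1)\rangle\leq-M/2$. So $X(t)$ stays in a half-space at distance at least $\operatorname{arcsinh}(M/2)$ from $o$, which has Euclidean diameter at most $C/M$. The three other arcs of this kind are treated in the same way, reversing time when $z_\pm\leq-M/2$.

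On $J$ we have $\psi^2\geq M^2/2-1>0$, and we choose the sign of $\nu$ so that $\psi>0$. The null vector $E=X+\nu$ satisfies $E'=bT+b_1E$. Hence the ideal point $[E]$ moves with spherical speed
\[
\frac{b}{W+\psi}\leq\frac{bW}{M^2}\leq\frac{4z_+'}{M^2}.
\]
Its total displacement along $J$ is at most $4/M$. Since $\langle\nu,o\rangle\leq0$, the point $X$ is within distance $C/M$ of $[E]$.
\end{proof}

\subsection{A covering by fat sets}

Let $X$ be given by Proposition \ref{pr:mixed}, and let $o\in\Omega$. From here on, constants do not depend on $\epsilon$. We write $\widehat G=G\circ X$, and we regard $\sigma$ as a function on $\CP^1$.

By Lemma \ref{lm:gauss}, $X$ is a Lipschitz map composed with the quasiconformal map $\widehat G$. So it is absolutely continuous on almost every circle or line of a parallel family. Off $V^-$, it is almost everywhere conformal into Euclidean space, and $|dX|^2\leq4\operatorname{Jac}\widehat G$. If $\xi\in\partial_\infty\HH^3$ and $|X-\xi|\leq t$, then $\sigma\leq Ct$, and so $|\widehat G-\xi|\leq Ct$ by \eqref{eq:XG}. Therefore
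\begin{equation}\label{eq:energy}
\int_{\{|X-\xi|\leq t\}\setminus V^-}|dX|^2\,dA_c\leq Ct^2\qquad(t>0).
\end{equation}

To handle $V^-$, let $a=1/(100L)$, and choose a maximal $a$-separated set $(p_i)$ in $(V^-,h_\epsilon)$. Let $D_i$ and $2D_i$ be the balls of center $p_i$ and of radii $a$ and $2a$. The $D_i$ cover $V^-$. Since $\log r$ is $L$-Lipschitz for $h_\epsilon$, these balls are comparable to spherical disks of radius $ar(p_i)$, and the $2D_i$ have bounded overlap. Setting $d_i=\diam_cD_i$, we have
\begin{equation}\label{eq:di}
d_i\leq4ar(p_i)\leq\tfrac1{25}\,d_c(p_i,\CP^1\setminus V^-),\qquad d_i^2\leq C\operatorname{area}_c(D_i),\qquad\sum_id_i^2\leq C .
\end{equation}
Let $e_i$ be the Euclidean diameter of $X(D_i)$.

\begin{lemma}\label{lm:cofat}
For all $\xi\in\partial_\infty\HH^3$ and $t>0$,
\[
\sum_{i\,:\,X(D_i)\cap\overline B(\xi,t)\neq\emptyset}\min(e_i,t)^2\leq Ct^2 .
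\]
In particular $\sum_ie_i^2\leq C$.
\end{lemma}

\begin{proof}
Fix such an index $i$, and let $t_i=\min(e_i,t)$. Choose $x\in D_i$ with $|X(x)-\xi|\leq t$, and $y\in D_i$ with $|X(y)-X(x)|\geq t_i/3$. Join $x$ to $y$ by two geodesic segments through $p_i$, and stop when the image first reaches distance $t_i/3$ from $X(x)$.

One of the (at most two) geodesic pieces traversed has an image of diameter at least $t_i/6$. By Lemma \ref{lm:fat}, it contains a point $q$ with $\sigma(q)\geq t_i/6C_0$. Also $|X(q)-\xi|\leq2t$, so $\sigma(q)\leq Ct$. By Lemma \ref{lm:gauss} and \eqref{eq:XG}, the set $\widehat G(2D_i)\cap B(\xi,Ct)$ contains a spherical disk of radius $at_i/12C_0$. The sets $\widehat G(2D_i)$ have bounded overlap, so comparing areas proves the inequality. The last claim is the case $t=2$.
\end{proof}

\subsection{Two estimates}

In both lemmas, $t_0\in(0,1]$, $T$ is a positive integer, and $t_l=2^{-l}t_0$.

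\begin{lemma}\label{lm:forward}
Let $x\in\CP^1\setminus V^-$. For some $t\in[t_T,t_0]$, the circle $S_t$ of center $x$ and radius $t$ satisfies $\diam X(S_t)\leq C/\sqrt T$.
\end{lemma}

\begin{proof}
For almost every $t$,
\[
\diam X(S_t)\leq\int_{S_t\setminus V^-}|dX|+\sum_{D_i\cap S_t\neq\emptyset}e_i .
\]
Integrate against $dt/t$ on $[t_T,t_0]$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, the first term contributes at most $C\sqrt T$.

By \eqref{eq:di}, the set of $t$ for which $S_t$ meets $D_i$ has logarithmic measure at most $Cd_i/d_c(x,p_i)$. The squares of these numbers add up to at most $C$ for each dyadic annulus, again by \eqref{eq:di}. Since $\sum e_i^2\leq C$, the second term also contributes at most $C\sqrt T$.
\end{proof}

\begin{lemma}\label{lm:backward}
Let $E\subset\CP^1$ be a continuum with more than one point, and let $D$ be a closed disk disjoint from $E$. There is $\zeta=\zeta(E,D)>0$ with the following property. Suppose that $\xi\in\partial_\infty\HH^3$, that $|X-\xi|\leq t_T$ on $E$, and that $|X-\xi|\geq t_0$ on $D$. Suppose also that $d_i\leq\omega$ whenever $X(D_i)$ meets $\overline B(\xi,t_0)$ and $e_i\geq t_T/4$. Then
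\[
\zeta\leq\frac1{\sqrt T}+\omega .
\]
\end{lemma}

\begin{proof}
In a suitable affine chart, there is a bounded family of parallel segments, of positive transverse measure, each of which joins $E$ to $D$. Along each of them, $F=|X-\xi|$ takes all values in $[t_T,t_0]$. Let $\lambda_i$ be the logarithmic measure of $F(D_i)\cap[t_T,t_0]$. On almost every segment, $T\log2$ is at most the integral of $|dX|/F$ over its part in $\{t_T\leq F\leq t_0\}\setminus V^-$, plus the sum of the $\lambda_i$ over the $D_i$ which it meets. Averaging over the segments, we find $\zeta'=\zeta'(E,D)>0$ such that
\[
\zeta'T\leq\int_{\{t_T\leq F\leq t_0\}\setminus V^-}\frac{|dX|}{F}\,dA_c+\sum_id_i\lambda_i .
\]
By \eqref{eq:energy} on each dyadic shell and the Cauchy--Schwarz inequality, the integral is at most $C\sqrt T$.

The sum is at most $2\sum d_i\min(e_i,t_l)/t_l$, taken over the pairs $(i,l)$ with $0\leq l<T$ such that $F(D_i)$ meets $[t_{l+1},t_l]$. For each $l$, Lemma \ref{lm:cofat} allows at most $C$ such pairs with $e_i\geq t_l/4$, and they have $d_i\leq\omega$. Together they contribute at most $C\omega T$.

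In the remaining pairs we have $F(D_i)\subset[t_l/4,5t_l/4]$, so each $i$ occurs at most three times. By the Cauchy--Schwarz inequality, \eqref{eq:di} and Lemma \ref{lm:cofat}, they contribute at most $C\sqrt T$.
\end{proof}

\section{Proofs of the main results}\label{sc:proofs}

\subsection{Existence}\label{ssc:existence}

Let $\epsilon_j\to0$, and let $X_j:\CP^1\to\partial_0\Omega_j$ be given by Proposition \ref{pr:mixed}. Lemma \ref{lm:compact} applies to each component of $U$. Fix a component $U_0$, and compose the $X_j$ with isometries so that a subsequence converges smoothly on $U_0$. The limit is strictly convex, so for large $j$ all the $\Omega_j$ contain a fixed ball. We take its center as $o$.

After a further extraction, $\overline{\Omega_j}$ converges to the closure of a convex set $\Omega$. The radial projections $\pi:\partial_0\Omega_j\to S^2$ are homeomorphisms, and they and their inverses are equicontinuous, as one sees in the Klein model.

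By Lemma \ref{lm:compact} and a diagonal argument, we may assume that each component of $U$ is of one of two types. Either $X_j$ converges there smoothly to a strictly convex immersion, and we call the component \emph{regular}, or $X_j$ converges there locally uniformly to an ideal point. Fix a closed disk $D\subset U_0$.

\begin{lemma}
A subsequence of $(X_j)$ converges uniformly on $\CP^1$.
\end{lemma}

\begin{proof}
It suffices to prove equicontinuity at each $x\in\Lambda$. Choose $t_0$ so that $D$ is at distance greater than $t_0$ from $x$. By Lemma \ref{lm:forward}, for each $j$ there is a circle around $x$, of radius in $[t_T,t_0]$, whose image has diameter at most $C/\sqrt T$.

By radial projection, one of the two sides of this image in $\partial_0\Omega_j$ has a diameter which tends to $0$ as $T\to\infty$, uniformly in $j$. It is not the side containing $X_j(D)$, whose diameter is bounded below. So the image of the disk of center $x$ and radius $t_T$ is uniformly small.
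\end{proof}

Let $X$ be the limit. It maps $\CP^1$ onto $\partial_0\Omega$. It sends regular components into $\HH^3$, and all other points to $\partial_\infty\HH^3$.

\begin{lemma}
The map $X$ is injective.
\end{lemma}

\begin{proof}
The map $\pi\circ X$ is a uniform limit of homeomorphisms of the sphere. So if $X(x)=X(y)$ with $x\neq y$, then $X$ is constant on a continuum $E$ containing $x$ and $y$. (Take a Hausdorff limit of preimages of short arcs.) Since $X$ is an immersion on regular components, $X(E)$ is an ideal point $\xi$.

Let $\zeta=\zeta(E,D)$ be given by Lemma \ref{lm:backward}, and let $\omega=\zeta/3$. We have $r\leq\rho$, so by \eqref{eq:di} all the balls $D_i$ with $d_i>\omega$ lie in a compact set $Q\subset U^-$ which is independent of $j$. This set meets finitely many components of $U$.

Choose $t_0$ so that $B(\xi,2t_0)$ is disjoint from $X(D)$ and from the image of the part of $Q$ lying in regular components. Then choose $T$ with $1/\sqrt T<\zeta/3$. For large $j$, we have $|X_j-\xi|\leq t_T$ on $E$ and $|X_j-\xi|\geq t_0$ on $D$. Moreover, if $d_i>\omega$, then either $D_i$ lies in a regular component and $X_j(D_i)$ misses $\overline B(\xi,t_0)$, or it lies in another component and $e_i<t_T/4$. Lemma \ref{lm:backward} now gives $\zeta<2\zeta/3$, a contradiction.
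\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Assume that the data is admissible and that $\rho^-$ is Lipschitz. The map $X$ constructed above is a homeomorphism onto $\partial_0\Omega$. In particular, every component of $U$ is regular. So $X$ is a diffeomorphism from $U$ to $\partial\Omega$, the domain $\Omega$ is strictly convex, and $X^*I=h$ on $U^+$ while $X^*\III=h$ on $U^-$. On the interior of $\Lambda$, the map $X$ is an injective uniform limit of conformal maps, so it is conformal.

Conversely, suppose that a data is realized by $\Omega$. The curvature inequalities follow from \eqref{eq:gauss}. A geodesic loop for $\III$ is compact. By intersecting $\Omega$ with a large ball and rounding the edge, we may regard it as lying on the boundary of a compact strictly convex domain. By Theorem \ref{tm:classical} and Klingenberg's lemma, the third fundamental form of that boundary has injectivity radius greater than $\pi$. So the loop has length greater than $2\pi$.
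\end{proof}

Corollary \ref{cr:main} follows from Theorem \ref{tm:main} and Lemma \ref{lm:koebe}.

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{tm:counter}]
We use the coordinate $w=e^{x+i\vartheta}$, and consider metrics
\[
h=y(x)^{-2}(dx^2+d\vartheta^2).
\]
Their curvature is $K=y^2(\log y)''$, and $\rho=y/\cosh x$.

Fix a large integer $n_0\geq20$. Let $y=e^{-x}$ until $y=1/n_0$, so that $h=|dw|^2$ there. Continue with a sequence of arcs indexed by $n\geq n_0$. The $n$-th arc is a piece of the graph of
\[
y=a_n\cosh\frac{x-x_n}{2a_n},\qquad a_n=\frac1{n\log^2n},
\]
which descends from height $1/n$ to height $a_n$ and rises again to height $1/(n+1)$. On each arc $K=1/4$. The junctions are concave corners of $\log y$. We round them in very small intervals, keeping $K\leq1/2$, so that each junction between two arcs becomes a single local maximum of $y$.

The $n$-th arc has width $O(a_n\log\log n)$, which is summable. So $h$ is defined on a round disk $U^-=\{x<x_\infty\}$. Each half of an arc has $h$-length close to $\pi$, so $h$ is complete. On the $n$-th arc we have $y\leq1/n$ and $|y'|\leq\log^2n$. Hence $\rho^-$ has modulus of continuity $O(t\log^2(1/t))$, and it is $\alpha$-H\"older for all $\alpha<1$.

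Along a geodesic, $\vartheta$ is either constant or strictly monotone, by Clairaut's relation. A geodesic loop contained in $\{y\leq1/10\}$ must therefore wind around the origin, and has length at least $20\pi$. Any other geodesic loop meets $\{|w|<10\}$. If its length were at most $20\pi$, it would stay in the flat disk $\{|w|<n_0\}$ for $n_0$ large, which is impossible. So the data is admissible.

Suppose that it is realized by $X:\CP^1\to\partial_0\Omega$. The local maximum of $y$ at the start of the $n$-th arc, $n>n_0$, is a closed geodesic $\Gamma_n$ of length at most $Cn$. These circles converge to $\partial U^-$ and $X$ is a homeomorphism, so the Euclidean diameter of $X(\Gamma_n)$ is at least some $\zeta>0$.

Divide $\Gamma_n$ into $m_n\leq Cn$ arcs with lengths in $[1/2,1]$. Let $q_{n,i}$ be a point of the $i$-th arc at which $\sigma$ is largest. By Lemma \ref{lm:fat},
\[
\sum_i\sigma(q_{n,i})\geq\frac{\zeta}{C_0},\qquad\text{hence}\qquad\sum_i\sigma(q_{n,i})^2\geq\frac{\zeta^2}{C_0^2m_n}.
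\]
The unit balls centered at the points $q_{n,i}$ have bounded overlap. Indeed the curves $\Gamma_n$ are at mutual distance greater than $2$, and $y$ is maximal on $\Gamma_n$ within distance $2$ of it. By Lemma \ref{lm:gauss}, the Gauss images of these balls contain spherical disks of radii $\sigma(q_{n,i})/2$. The sphere has finite area, so $\sum_{n,i}\sigma(q_{n,i})^2<\infty$. This contradicts the divergence of $\sum_n1/m_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.

\bibitem{AKP} S. Alexander, V. Kapovitch and A. Petrunin, \emph{Alexandrov geometry: foundations}, Amer. Math. Soc., 2024.

\bibitem{alex} A. D. Alexandrov, \emph{Selected works, Part II: Intrinsic geometry of convex surfaces}, Chapman \& Hall/CRC, 2006.

\bibitem{BDMS} F. Bonsante, J. Danciger, S. Maloni and J.-M. Schlenker, \emph{The induced metric on the boundary of the convex hull of a quasicircle in hyperbolic and anti-de Sitter geometry}, Geom. Topol. 25 (2021), 2827--2911.

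\bibitem{CS} Q. Chen and J.-M. Schlenker, \emph{The geometric data on the boundary of convex subsets of hyperbolic manifolds}, arXiv:2210.11782.

\bibitem{DS} B. Dular and J.-M. Schlenker, \emph{Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core}, arXiv:2612.00396.

\bibitem{figalli} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Math. Soc., 2017.

\bibitem{HR} C. Hodgson and I. Rivin, \emph{A characterization of compact convex polyhedra in hyperbolic 3-space}, Invent. Math. 111 (1993), 77--111.

\bibitem{jorgens} K. J\"orgens, \emph{\"Uber die L\"osungen der Differentialgleichung $rt-s^2=1$}, Math. Ann. 127 (1954), 130--134.

\bibitem{L1} F. Labourie, \emph{Immersions isom\'etriques elliptiques et courbes pseudo-holomorphes}, J. Differential Geom. 30 (1989), 395--424.

\bibitem{LLR} F. Luo, Y. Luo and Z. Rao, \emph{A rigidity theorem for convex sets in hyperbolic 3-space}, arXiv:2602.23558.

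\bibitem{LW} F. Luo and T. Wu, \emph{Koebe conjecture and the Weyl problem for convex surfaces in hyperbolic 3-space}, Adv. Math. 458 (2024).

\bibitem{Po} A. V. Pogorelov, \emph{Extrinsic geometry of convex surfaces}, Amer. Math. Soc., 1973.

\bibitem{these} J.-M. Schlenker, \emph{Surfaces convexes dans des espaces lorentziens \`a courbure constante}, Comm. Anal. Geom. 4 (1996), 285--331.

\bibitem{survey} J.-M. Schlenker, \emph{On the Weyl problem for complete surfaces in the hyperbolic and anti-de Sitter spaces}, arXiv:2012.14754.

\bibitem{weyl} J.-M. Schlenker, \emph{The Weyl problem for unbounded convex domains in $\HH^3$}, arXiv:2106.02101.

\bibitem{equiv} J.-M. Schlenker, \emph{Equivariant isometric immersions of surfaces in hyperbolic space}, arXiv:2609.32300.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Lectures on differential geometry}, International Press, 1994.

\bibitem{schramm} O. Schramm, \emph{Transboundary extremal length}, J. Anal. Math. 66 (1995), 307--329.

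\bibitem{zhao} X. Zhao, \emph{The Weyl problem for planar $\mathrm{CBB}(-1)$ surfaces in hyperbolic 3-space}, arXiv:2610.35744.

\end{thebibliography}

\end{document}
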